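\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mgnr}{\Mbar_{g,n}^{1/r}}
\newcommand{\cv}{c^{1/r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

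\begin{document}

\title[The Ramond axioms for Witten's class]
{A short proof of the Ramond axioms for Witten's top Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Polishchuk's theorem that the algebraic Witten class of
\cite{PV} is a spin virtual class in the sense of \cite{JKV}. Both axioms that
involve the Ramond sector follow from one residue computation with \v Cech cochains.
\end{abstract}
\maketitle

Polishchuk and Vaintrob \cite{PV} constructed Witten's top Chern class $\cv$ in the
rational Chow ring of the moduli stack $\mgnr$ of $r$-spin curves. They verified
the axioms of Jarvis, Kimura and Vaintrob \cite{JKV} for it, with two exceptions.
The \emph{Vanishing axiom} says that a marked point of type $r-1$ forces $\cv$ to be
zero. The \emph{Ramond factorization axiom} says that a node of Ramond type
contributes nothing when the curve is cut there. Polishchuk \cite{P} proved both,
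and thereby showed that $\cv$ is a spin virtual class. The purpose of this note is
to give a simpler proof of his two theorems, in their original generality. They
appear below as Theorems \ref{vanthm} and \ref{ramthm}.

Several other approaches to Witten's class are now available. Chiodo \cite{Ch}
obtains the same class from $K$-theory and refers to \cite{P} for the axioms. The
cosection construction of Chang, Li and Li \cite{CLL} assumes that no marked point
is of Ramond type. The theories of \cite{Mo}, \cite{FJR}, \cite{PV2} and \cite{KL}
include the Ramond sector, and rely on analysis, on categories of matrix
factorizations, or on intersection homology. For the two identities in Chow groups,
the most direct earlier proof known to us is the original one.

We keep the guiding idea of \cite{P}, which was developed further in
\cite[\S4.2]{PV2}: when the spin sheaf is slightly enlarged, the complex that defines
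$\cv$ extends to a matrix factorization of $e_1^r$ or of $e_1^r-e_2^r$, where the
$e_i$ are evaluation maps. We simplify both the construction of this factorization
and its use. In \cite{P} it is built twice, from sheaves on the $r$-th symmetric
power of the curve, specially chosen resolutions, and lemmas that lift morphisms
from the derived category. Here we make the base affine and read the factorization
off the \v Cech cup product. We then view $e_1^r-e_2^r$ as a monic polynomial in
$e_1$. This removes the explicit differential and homotopy that \cite[Lemma 1.2]{P}
needs for a node, and it makes the marked point the special case $e_2=0$ of the
same argument. Related tools occur in other work: Favero and Kim \cite{FK} build
factorizations from multiplicative (Thom--Sullivan and Godement) resolutions, and
affine bundles are used to split extensions in \cite{P} and \cite[\S5]{CTZ}.
No result of \cite{P} is assumed below.

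Section \ref{algsec} contains the one lemma on $\Z/2\Z$-graded complexes that we
need. Section \ref{ressec} recalls the definition of the class and carries out the
residue computation. Sections \ref{vansec} and \ref{ramsec} apply it to a marked
point and to a node.

Throughout, $r\ge2$, and schemes are quasiprojective over a field $k$ in which $r!$
is invertible and which contains the group $\mu_r$ of all $r$-th roots of unity.

\section{A lemma on $\Z/2\Z$-graded complexes}\label{algsec}

A $\Z/2\Z$-graded complex of vector bundles $(V,D)$ on a scheme $Y$ is called
\emph{strictly exact} if $\ker D=\operatorname{im}D$ and this sheaf is a subbundle.
It is equivalent to ask that the fibre of the complex at every point be exact.
Indeed, a strictly exact complex splits locally, so its fibres are exact.
Conversely, lift a contracting homotopy of one fibre to a local endomorphism $h$ of
$V$. Then $Dh+hD$ commutes with $D$ and is invertible near the point, so the complex
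is contractible there.

A complex that is strictly exact outside a closed subset $Z$ has a localized Chern
character $\ch^Y_Z(V,D)\in A^*(Z\to Y)_{\Q}$. We use two of its properties
\cite[Prop.~2.3 (i), (iv)]{PV}. It is additive in short exact sequences of such
complexes, and it is zero if the complex is strictly exact on all of $Y$.

\begin{lem}\label{alglem}
Let $V$ be a $\Z/2\Z$-graded vector bundle on $Y$, and let $D(\la)$ be a polynomial
in $\la$ whose coefficients are odd endomorphisms of $V$. Suppose that
\[
D(\la)^2=\epsilon\,(\la-a_1)\cdots(\la-a_r),
\]
where $\epsilon\in k^*$ and $a_1,\dots,a_r$ are functions on $Y$, not necessarily
distinct. If all the complexes $(V,D(a_j))$ are strictly exact outside $Z$, then
\[
\sum_{j=1}^r\ch^Y_Z(V,D(a_j))=0.
\]
\end{lem}

\begin{proof}
Put $f_j=(\la-a_1)\cdots(\la-a_j)$ and $Q_j=V[\la]/f_jV[\la]$, so that $Q_0=0$.
Since $f_j$ is monic and divides $D(\la)^2$, the operator $D=D(\la)$ makes $Q_j$ a
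complex of vector bundles on $Y$. There are exact sequences of complexes
\[
0\to (V,D(a_j))\xrightarrow{\ f_{j-1}\ }Q_j\to Q_{j-1}\to0 .
\]
By induction and the fibrewise criterion, each $Q_j$ is strictly exact outside $Z$.
Hence the sum in question equals $\ch^Y_Z(Q_r)$. But the fibre of $Q_r$ at any point
$y\in Y$ is exact. Indeed, if $v,w\in V|_y[\la]$ and $Dv=f_rw$, then applying $D$
gives $\epsilon f_rv=f_rDw$, so $v=D(\epsilon^{-1}w)$.
\end{proof}

\begin{rem}
The filtration is borrowed from \cite[Lemma 1.1]{P}, which treats $a_1=\dots=a_r=0$.
The remark following that lemma states, without proof, a version for other
polynomials. For us it is essential that the roots may be functions on $Y$. The last
step of the proof is Eisenbud's observation that a matrix factorization is exact
modulo its potential \cite[\S5]{E}.
\end{rem}

\section{The residue computation}\label{ressec}

Let $\pi:\CC\to X$ be a family of prestable curves, with relative dualizing sheaf
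$\om$ and trace map $\Tr:R\pi_*\om\to\OO_X[-1]$. By a \emph{spin pair} $(\TT,b)$ we
mean a flat family $\TT$ of torsion-free sheaves of rank one on $\CC$, together with
a map $b:\TT^{\otimes r}\to\om$ that is non-zero on each component of each fibre.

We recall from \cite[\S\S4, 5.1]{PV} the class attached to a spin pair. Regard
$S^r$ as a direct summand of the $r$-th tensor power, by averaging. The cup product,
$b$ and the trace give a morphism
\[
\tau:S^rR\pi_*\TT\to R\pi_*\om\to\OO_X[-1].
\]
Represent $R\pi_*\TT$ by a complex of vector bundles $C=[C_0\xrightarrow{d}C_1]$ in
degrees $0$ and $1$, such that $\tau$ is represented by a chain map. This chain map
has a single component $t:S^{r-1}C_0\otimes C_1\to\OO_X$. On the total space
$p:C_0\to X$, define a section $\nu$ of $p^*C_1^\vee$ and an odd endomorphism $s$ of
$\Lambda^*p^*C_1^\vee$ by
\begin{equation}\label{sdef}
\langle\nu(x),z\rangle=t(x^{r-1}\otimes z),\qquad
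s(x)=\iota(dx)+\nu(x)\wedge{}\cdot\ ,
\end{equation}
where $\iota$ denotes contraction. These formulas make sense for any linear map $t$,
and they always give
\begin{equation}\label{ssquare}
s(x)^2=t(x^{r-1}\otimes dx)=\tfrac1r\,t(d(x^r)).
\end{equation}
When $t$ represents $\tau$, we have $s^2=0$, and the resulting complex is strictly
exact outside the zero section $X\subset C_0$. One sets
\begin{equation}\label{cdef}
c(\TT,b)=\td(C_1)\cdot\ch^{C_0}_X(\Lambda^*p^*C_1^\vee,s)\cdot[p]\ \in A^*(X)_{\Q},
\end{equation}
where $[p]$ is the orientation class of $p$. By \cite[Prop.~4.2, Thm.~4.3, \S5.1]{PV},
this class is independent of the choice of $(C,t)$ and commutes with base change.

Now fix a section $\si:X\to\CC$ of $\pi$, and suppose that we are given the
following data.
\begin{itemize}
\item[(a)] An exact sequence of coherent sheaves
\[
0\to\om\to\Om\xrightarrow{\ \Res\ }\si_*\OO_X\to0
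\]
that satisfies the residue theorem: the composition of the connecting map
$\partial:\OO_X\to R^1\pi_*\om$ with $\Tr$ is $\pm1$.
\item[(b)] A coherent sheaf $\FF$ on $\CC$ with two maps $e_1,e_2:\FF\to\si_*\OO_X$,
such that the restriction of $e_1$ to $\ker e_2$ is surjective.
\item[(c)] A map $\beta:\FF^{\otimes r}\to\Om$ such that
\[
\Res\beta(x_1\otimes\dots\otimes x_r)=\prod_ie_1(x_i)-\prod_ie_2(x_i).
\]
\end{itemize}
For $\xi\in\mu_r$ put $\TT_\xi=\ker(e_1-\xi e_2)$. By (c), the map $\beta$ restricts
to a map $b_\xi:\TT_\xi^{\otimes r}\to\om$.

\begin{thm}\label{resthm}
If every $(\TT_\xi,b_\xi)$ is a spin pair, then
\[
\sum_{\xi\in\mu_r}c(\TT_\xi,b_\xi)=0.
\]
\end{thm}

\begin{proof}
By Jouanolou's lemma \cite[Lemme 1.5]{J}, there is a torsor $X'\to X$ under a vector
bundle such that $X'$ is affine. Pull-back along any such torsor is bijective on Chow
groups \cite[Cor.~2.5.7]{Kr}, so $A^*(X)_{\Q}\to A^*(X')_{\Q}$ is injective. We may
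therefore assume that $X=\Spec R$.

\smallskip
\emph{Step 1: the complexes.}
Let $H$ be an ample line bundle on $\CC$. Then $H\otimes\pi^*\si^*H^{-1}$ is ample
and is trivial along $\si(X)$. A high power of it has a section with no zeros on
$\si(X)$, so $\si(X)$ has an affine neighbourhood $U_0$. Cover $\CC\setminus\si(X)$
by affine open subsets $U_1,\dots,U_m$ of it. Let $(K(\GG),\de)$ denote the ordered
\v Cech complex of a coherent sheaf $\GG$ for the cover $U_0,\dots,U_m$. The functor
$K$ is exact and computes $R\pi_*$. Since only $U_0$ meets $\si(X)$, the complex
$K(\si_*\OO_X)$ is $R$, placed in degree $0$. In particular,
\begin{equation}\label{same}
K^j(\Om)=K^j(\om)\quad\text{for }j\ge1.
\end{equation}

The sheaf $\FF$ is flat over $X$, being an extension of $\si_*\OO_X$ by $\TT_1$. So
there is a quasi-isomorphism
\[
\phi:C=[C_0\xrightarrow{d}C_1]\to K(\FF)
\]
with $C_0$ and $C_1$ finitely generated and projective. We write $e_i$ also for
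the induced maps $K^0(\FF)\to R$ and $C_0\to R$. We may assume that some $u\in C_0$
satisfies
\[
e_1(u)=1,\qquad e_2(u)=0.
\]
Indeed, (b) provides $v\in K^0(\FF)$ with these values, and we can add to $C$ the
acyclic complex $[R\xrightarrow{1}R]$, mapped to $K(\FF)$ by $(v,\de v)$.

Put $C^\xi_0=\ker(e_1-\xi e_2)\subset C_0$ and $C^\xi=[C_0^\xi\to C_1]$. The
complexes $C^\xi$ and $K(\TT_\xi)$ are the kernels of the surjections $e_1-\xi e_2$
from $C$ and from $K(\FF)$ onto $R$. Hence $\phi$ restricts to a quasi-isomorphism
$C^\xi\to K(\TT_\xi)$.

\smallskip
\emph{Step 2: the factorization.}
The cup product on $R\pi_*$ is computed by the usual product of \v Cech cochains,
$(x\cup y)_{i_0\dots i_{a+b}}=x_{i_0\dots i_a}\otimes y_{i_a\dots i_{a+b}}$.
Consider the chain map
\[
\psi:S^rC\subset C^{\otimes r}\xrightarrow{\phi^{\otimes r}}K(\FF)^{\otimes r}
\xrightarrow{\ \cup\ }K(\FF^{\otimes r})\xrightarrow{\ \beta\ }K(\Om).
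\]
By its definition and by (c), it has the following two properties.
\begin{itemize}
\item[(i)] It restricts to a chain map $S^rC^\xi\to K(\om)$ representing the
morphism $S^rR\pi_*\TT_\xi\to R\pi_*\om$ induced by $b_\xi$.
\item[(ii)] For $x\in C_0$ we have $\Res\psi^0(x^r)=e_1(x)^r-e_2(x)^r$.
\end{itemize}
We can arrange in addition that $\psi^j=0$ for all $j\ge2$. Suppose that the last
non-zero component $\psi^j$ has $j\ge2$. Its values are cocycles, hence coboundaries,
since $R^j\pi_*\Om=0$. As $(S^rC)^j$ is projective, $\psi^j=\de h$ for some
$h:(S^rC)^j\to K^{j-1}(\Om)$. Replacing $\psi$ by $\psi-\de h-hd$ kills $\psi^j$.
Property (i) survives because $h$ takes values in $K(\om)$ by \eqref{same}, and (ii)
survives because $\psi^0$ is unchanged. Repeat this as long as necessary.

Now the values of $\psi^1$ are cocycles in $K^1(\om)$. Taking their classes in
$H^1(\CC,\om)$, we define
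\[
t:S^{r-1}C_0\otimes C_1\to R,\qquad t(w)=\Tr\,[\psi^1(w)].
\]
Let $s$ be the endomorphism \eqref{sdef} attached to $t$. By (i), the restriction of
$t$ to $S^rC^\xi$ is a chain map representing the morphism $\tau$ of the pair
$(\TT_\xi,b_\xi)$. So the restriction of $s$ to $C_0^\xi$ computes
$c(\TT_\xi,b_\xi)$ by formula \eqref{cdef}.

On the other hand, for any $x\in C_0$ the definition of the connecting map gives
\[
t(d(x^r))=\Tr\,[\de\psi^0(x^r)]=\Tr\,\partial\bigl(\Res\psi^0(x^r)\bigr)
=\pm\bigl(e_1(x)^r-e_2(x)^r\bigr),
\]
where the last equality uses (a) and (ii). The elements $x^r$ span $S^rC_0$, because
$r!$ is invertible. So by \eqref{ssquare} we have, on the total space of $C_0$,
\begin{equation}\label{mf}
s^2=\pm\tfrac1r\,(e_1^r-e_2^r).
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Let $q:Y\to X$ be the total space of $\ker e_1\subset C_0$, and let
$V=\Lambda^*q^*C_1^\vee$. Define $D(\la)$ at a point $y$ of $Y$ to be $s(y+\la u)$.
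Since $e_1(y+\la u)=\la$ and $e_2(y+\la u)=e_2(y)$, equation \eqref{mf} reads
\[
D(\la)^2=\pm\tfrac1r\prod_{\xi\in\mu_r}(\la-\xi e_2).
\]
The map $y\mapsto y+\xi e_2(y)u$ is an isomorphism of vector bundles $Y\to C_0^\xi$,
and it pulls $s$ back to $D(\xi e_2)$. Thus $(V,D(\xi e_2))$ is strictly exact outside
the zero section, and
\[
c(\TT_\xi,b_\xi)=\td(C_1)\cdot\ch^Y_X(V,D(\xi e_2))\cdot[q].
\]
By Lemma \ref{alglem}, these classes add up to zero.
\end{proof}

\begin{rem}
Other conventions for $S^r$ or for the trace multiply $\tau$ by a non-zero constant.
In the proof this changes only the value of $\epsilon$ in Lemma \ref{alglem}.
\end{rem}

\section{The Vanishing axiom}\label{vansec}

Let $(\TT,b)$ be a spin pair, and let $\si$ be a section of $\pi$ contained in the
smooth locus. We denote the corresponding divisor by $\si$ as well. The following is
\cite[Thm.~2.1]{P}.

\begin{thm}\label{vanthm}
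If $b$ comes from a map $b_0:\TT^{\otimes r}\to\om(-(r-1)\si)$ such that $\si^*b_0$
is an isomorphism, then $c(\TT,b)=0$.
\end{thm}

\begin{proof}
Take $\Om=\om(\si)$ with the usual residue map, so that (a) is the residue theorem.
Take $\FF=\TT(\si)$, and let $\beta:\FF^{\otimes r}\to\Om$ be the twist of $b_0$ by
$\OO(r\si)$. Then $\Res\circ\beta$ trivializes the $r$-th power of the line bundle
$\si^*\FF$. The $r$-th roots of this trivialization form a finite \'etale cover of
$X$. Pull-back to such a cover is injective on $A^*(X)_{\Q}$, so we may assume that a
root exists on $X$. It defines a surjection $e_1:\FF\to\si_*\OO_X$ with kernel $\TT$,
and (b) and (c) hold with $e_2=0$. All the pairs $(\TT_\xi,b_\xi)$ are equal to
$(\TT,b)$, so Theorem \ref{resthm} gives $r\cdot c(\TT,b)=0$.
\end{proof}

A family of $r$-spin curves of type $(m_1,\dots,m_n)$, with $m_i\ge0$, carries a map
$\TT^{\otimes r}\to\om(-\sum m_i\si_i)$ that is an isomorphism on the smooth locus.
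This gives a spin pair, whose class is by definition the pull-back of $\cv$ to the
base of the family. Identities in rational Chow cohomology of the moduli stacks can be
checked on such families. Indeed, a Deligne--Mumford stack with projective coarse
space admits a finite surjection from a projective scheme \cite[Thm.~16.6]{LM}, and
pull-back along it is injective. So Theorem \ref{vanthm} shows that $\cv=0$ whenever
some $m_i=r-1$. This is Axiom 4 of \cite{JKV}.

\section{The Ramond factorization axiom}\label{ramsec}

Let $(\TT,b)$ be a spin pair, and now let $\si$ be a section that passes through a
node of each fibre. Let $n:\wt\CC\to\CC$ be the fibrewise normalization of this node,
and let $\si_1,\si_2$ be the two disjoint sections of $\wt\CC\to X$ above $\si$.
For $\xi\in\mu_r$ consider the line bundle
\[
\LL_\xi=\{f\in n_*\OO_{\wt\CC}:\ f(\si_1)=\xi f(\si_2)\}.
\]
Multiplication of functions trivializes $\LL_\xi^{\otimes r}$, so $b$ induces a map
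$b_\xi:(\TT\otimes\LL_\xi)^{\otimes r}\to\om$. The following is \cite[Thm.~3.1]{P}.

\begin{thm}\label{ramthm}
If, along $\si$, the sheaf $\TT$ is locally free and $b$ is an isomorphism, then
\[
\sum_{\xi\in\mu_r}c(\TT\otimes\LL_\xi,b_\xi)=0.
\]
\end{thm}

\begin{proof}
Let $\wt\om$ be the relative dualizing sheaf of $\wt\CC$. Take
\[
\FF=\TT\otimes n_*\OO_{\wt\CC},\qquad
\Om=\om\otimes n_*\OO_{\wt\CC}=n_*\wt\om(\si_1+\si_2),
\]
and let $\beta$ be given by $b$ and multiplication of functions. The map
$\Res=\Res_{\si_1}+\Res_{\si_2}$ on $\Om$ has kernel $\om$. Condition (a) follows from
the residue theorem for $\wt\om(\si_1)$, since the trace maps of $\wt\CC$ and $\CC$
are compatible with the inclusion $n_*\wt\om\subset\om$.

The map $\Res_{\si_1}\circ\, b$ trivializes the $r$-th power of $\si^*\TT$, and
$\Res_{\si_2}\circ\, b$ is the negative of this trivialization. As before, after a
finite \'etale cover we may choose an $r$-th root $\si^*\TT\simeq\OO_X$ of the first
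one. Evaluation at $\si_1$ and at $\si_2$ then defines maps
$e_1,e_2:\FF\to\si_*\OO_X$ that satisfy (c). They satisfy (b) because $\si_1$ and
$\si_2$ are disjoint. Finally, $\ker(e_1-\xi e_2)=\TT\otimes\LL_\xi$, and $\beta$
restricts to $b_\xi$ on this subsheaf. So Theorem \ref{resthm} applies.
\end{proof}

It remains to deduce the Ramond case of Axiom 3 of \cite{JKV}. Let $\Ga$ be a
decorated stable graph, and let $\wt\Ga$ be obtained by cutting its edges. Let $F$ be
the stack of $r$-spin curves of type $\Ga$ together with a normalization of type
$\wt\Ga$. It has a forgetful map $\wt\mu:F\to\Mbar^{1/r}_\Ga$, and a map
$p_1:F\to\Mbar^{1/r}_{\wt\Ga}$ that passes to the induced spin structure on the
normalization. The axiom is the equality
\[
p_{1*}\wt\mu^*\cv_\Ga=r^{|E(\Ga)|}\,\cv_{\wt\Ga},
\]
where $E(\Ga)$ is the set of edges. Here $\cv_\Ga$ is a constant multiple of the
restriction of $\cv$, and $\cv_{\wt\Ga}$ is the product of the classes of the vertices.

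Suppose that some edge of $\Ga$ is of Ramond type. Its two halves are marked by $r-1$,
so the right-hand side is zero by the Vanishing axiom. Twisting the spin structure by
the bundle $\LL_\xi$ attached to this edge is an automorphism $\theta_\xi$ of $F$.
We have $p_1\theta_\xi\simeq p_1$, because $n^*\LL_\xi$ is trivial, compatibly with
the trivialization of its $r$-th power. Put $\gamma=\wt\mu^*\cv_\Ga$. Theorem
\ref{ramthm} says that $\sum_\xi\theta_\xi^*\gamma=0$, and therefore
\[
r\cdot p_{1*}\gamma=\sum_{\xi\in\mu_r}p_{1*}\theta_\xi^*\gamma=0 .
\]
So the left-hand side is zero as well. Together with the axioms verified in
\cite[\S5]{PV}, this proves that $\cv$ is a spin virtual class.

\end{document}
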